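\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Cooperative exclusion process at the onset of the jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cooperative exclusion process interpolates between TASEP and the Facilitated TASEP. We study it at the parameter where a jump is about to appear at the tip of its rarefaction fan. We prove that the first particle runs ahead of its hydrodynamic position by $\frac12\sqrt{t\log t}$ and has Gumbel fluctuations on the scale $\sqrt{t/\log t}$. This is a third type of first-particle behaviour, besides the square-root fluctuations of ASEP and the cube-root GSE fluctuations of the Facilitated TASEP.

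The limit is universal. It holds for an infinite-dimensional family of jump rates and for every initial condition with a first particle and positive density behind it. The centering is determined by a self-similar solution of a viscous Hamilton--Jacobi equation, which we derive from the particle system. No exact solvability is used. As a corollary, we obtain the law of the first departures from many multi-server queues in series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Start an asymmetric exclusion process on $\Z$ from the step initial condition, in which exactly the negative sites are occupied. Inside the rarefaction fan, KPZ theory predicts the same limit law for all generic models. At the tip of the fan, the answer depends on how the density profile reaches zero.

Two behaviours are known from exact formulas. For TASEP and ASEP the profile vanishes linearly, and the first particle fluctuates on the scale $t^{1/2}$ \cite{TW}. For the Facilitated TASEP the profile ends with a jump \cite{GKR}. Baik, Barraquand, Corwin and Suidan \cite{BBCS}, whose aim was to test the universality of first-particle fluctuations, proved that in this model the scale is $t^{1/3}$ and the law is GSE Tracy--Widom.

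In this paper we determine what happens at the border between these two situations. The first particle then follows neither behaviour. Its limit law is the same for a large class of models and initial conditions, and its centering depends on the model through only two numbers.

\subsection{The cooperative exclusion process}
Gabel and Redner \cite{GR} studied the following exclusion process, with a parameter $\lambda\in[0,1]$. A particle whose right neighbouring site is empty jumps there at rate $1$ if its left neighbouring site is occupied, and at rate $\lambda$ otherwise. The case $\lambda=1$ is TASEP and the case $\lambda=0$ is the Facilitated TASEP. We denote the positions of the particles by $\dots<x_2(t)<x_1(t)$.

The model has stationary measures indexed by a fugacity $\varphi\in(0,1)$ (see Section \ref{sec:coupling}), under which a tagged particle has drift
$$\lambda+(1-2\lambda)\varphi-(1-\lambda)\varphi^2 .$$
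As explained in \cite[Section 1.1]{BBCS}, the tip of the fan selects the state of largest drift. There is therefore a jump when $\lambda<1/2$ and no jump when $\lambda\geq1/2$. Our first result concerns the threshold.

\begin{theorem}\label{th:coop}
For the cooperative exclusion process with $\lambda=1/2$ and step initial data,
$$\PP\left(\frac{x_1(t)-\frac t2-\frac12\sqrt{t\log t}}{\sqrt{t/\log t}}+\frac34\log\log t-\log\big(2^{3/2}A_2\big)\leq z\right)\xrightarrow[t\to\infty]{}e^{-e^{-z}},$$
where the constant $A_2>0$ is defined in Theorem \ref{th:BVD}.
\end{theorem}

This is a special case of a theorem in which the jump rate depends on the whole cluster behind the particle.

\begin{definition}\label{def:model}
Let $g:\Z_{\geq0}\to[0,\infty)$ be bounded, with
\begin{equation}\label{eq:g}
g(0)=0,\qquad g(1)=1,\qquad g(2)=2,\qquad 0\leq g(k+1)-g(k)\leq1\ \text{ for all }k,
\end{equation}
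and let $g(\infty)=\lim_k g(k)$. In the \emph{cluster exclusion process}, the front particle of each maximal block of $k$ adjacent particles jumps by $1$ to the right at rate $g(k)$. We set
$$c=\max\{k:g(k)=k\}\geq2,\qquad p=c+1,\qquad a=\frac12-\frac1{2c},\qquad \kappa=\frac{p-g(p)}{c!\,g(p)}.$$
\end{definition}

The threshold condition is $g(2)=2g(1)$. The process of Theorem \ref{th:coop} is the case $g(k)=\min(k,2)$, run at half speed. With $A_c$ as in Theorem \ref{th:BVD}, define
\begin{equation}\label{eq:centering}
\Lambda_t=2a\log t,\qquad \sigma_t=\sqrt{t/\Lambda_t},\qquad
m_t=t+\sigma_t\Big(\Lambda_t-\big(a+\tfrac12\big)\log\Lambda_t+\log\big(A_c\kappa^{-1/c}\big)\Big).
\end{equation}
We call an initial condition \emph{admissible} if it has a first particle and $x_n(0)\geq-Cn^q$ for all $n\geq1$, for some $C$ and some $q<c/(c-1)$. This includes the step, and every configuration with a first particle and positive lower density to the left.

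\begin{theorem}\label{th:main}
For every cluster exclusion process, every admissible initial condition and every $n\geq1$,
$$\left(\frac{x_1(t)-m_t}{\sigma_t},\dots,\frac{x_n(t)-m_t}{\sigma_t}\right)\xrightarrow[t\to\infty]{(d)}(\G_1,\dots,\G_n),$$
where $\G_1>\G_2>\cdots$ are the points of a Poisson process of intensity $e^{-z}\,dz$.
\end{theorem}

Although the limit is Poissonian, the interaction is visible at leading order. The lead $m_t-t$ is asymptotic to $\sqrt{(1-1/c)\,t\log t}$, whereas independent particles would give $\sqrt{t\log t}$. Moreover, the initial condition does not affect even the additive constant in $m_t$.

Here is the heuristic explanation. At low density $u$, particles are slowed only when $p$ of them meet, so the flux is $u-\kappa u^p+\cdots$. Let $V(\xi,s)$ be the number of particles to the right of $s+\xi$ at time $s$. One expects
\begin{equation}\label{eq:PDE}
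\partial_sV=\tfrac12\partial_\xi^2V-\kappa|\partial_\xi V|^p .
\end{equation}
The three terms balance when $\xi$ is of order $s^{1/2}$ and $V$ is of order $s^a$. So only about $t^a$ particles, rather than $t^{1/2}$, remain in the race for first place. The next theorem confirms this.

\begin{theorem}\label{th:shape}
In the setting of Theorem \ref{th:main}, for every $y>0$,
$$\frac{x_{\lceil yt^a\rceil}(t)-t}{\sqrt t}\xrightarrow[t\to\infty]{}f^{-1}\big(\kappa^{1/c}y\big)\quad\text{in probability},$$
where $f$ is the self-similar profile of Theorem \ref{th:BVD}.
\end{theorem}

The closest earlier results concern symmetric exclusion. Arratia \cite{Arratia} found the order $\sqrt{t\log t}$ of its first particle, Conroy and Sethuraman \cite{CS} proved the Gumbel law, and Poisson limits for $K$-exclusion are in \cite{CGS}. In those models the mean density solves a linear equation, which is not the case here. We do not treat the side $\lambda<1/2$, where one expects the GSE law of \cite{BBCS}. There the last condition in \eqref{eq:g} fails, and our couplings need it.

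\subsection{Multi-server queues in series}
The proofs use a mapping to a zero-range process, or equivalently to queues in series. Consider stations $0,1,2,\dots$, each with $c$ exponential servers of rate $1$. Initially station $0$ holds infinitely many customers and the others are empty. Let $T_k(n)$ be the time of the $k$th arrival at station $n$.

For $c=1$, Glynn and Whitt \cite{GW} showed that $(T_k(n)-n)/\sqrt n$ converges. The limit is the largest eigenvalue of a $k\times k$ GUE matrix \cite{Bar,GTW}. A second server at each station changes the answer completely.

\begin{corollary}\label{cor:queues}
Let $c\geq2$ and $\kappa=1/(c\cdot c!)$. Then, jointly for finitely many $k$,
$$\frac{n-(m_n-n)-T_k(n)}{\sigma_n}\xrightarrow[n\to\infty]{(d)}\G_k .$$
\end{corollary}

Our main task is to derive \eqref{eq:PDE} with a polynomially small error, in a norm that sees the Gaussian tail of the solution. We iterate a short-time estimate by means of a stability inequality. This general scheme is that of monotone numerical approximations \cite{BSou} and of the constructive approach to hydrodynamics in \cite{BGRS}. The short-time estimate uses an identity of Bal\'azs and Sepp\"al\"ainen \cite{BS} and a bound on the delay suffered by every particle.

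\subsection*{Outline of the paper}
Section \ref{sec:def} defines the limiting objects. Section \ref{sec:process} introduces the couplings, states three estimates, and deduces the theorems from them. Two of the estimates concern collisions and are proved in Section \ref{sec:collisions}. The third is the derivation of \eqref{eq:PDE}, given in Section \ref{sec:layer}.

\section{Definitions of the limiting objects}\label{sec:def}

\begin{definition}
Let $E_1,E_2,\dots$ be independent exponential variables of rate $1$, and set $\G_k=-\log(E_1+\dots+E_k)$. These are the points, in decreasing order, of a Poisson process of intensity $e^{-z}dz$. In particular $\G_1$ has the Gumbel law $\PP(\G_1\leq z)=e^{-e^{-z}}$.
\end{definition}

The function
\begin{equation}\label{eq:V}
V(\xi,s)=\kappa^{-1/c}s^af(\xi/\sqrt s)
\end{equation}
solves \eqref{eq:PDE} if and only if
\begin{equation}\label{eq:ODE}
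f''+zf'-2af=2|f'|^p .
\end{equation}
The solution we need was constructed by Bidaut-V\'eron and Dao.

\begin{theorem}[{\cite[Theorem 1.3]{BVD}}]\label{th:BVD}
Equation \eqref{eq:ODE} has a positive solution $f$ on $\R$ such that $f(z)/|z|^{p/c}$ has a finite positive limit as $z\to-\infty$ and, for a constant $A_c>0$,
$$f(z)\sim A_c\,z^{-2a-1}e^{-z^2/2}\qquad\text{as }z\to+\infty .$$
\end{theorem}

The result is stated in \cite{BVD} for the profile $\tilde f$ of the equation $\partial_su-\partial_x^2u+|\partial_xu|^p=0$. The correspondence is $f(z)=2^{-p/(2c)}\tilde f(-\sqrt2z)$. Our proof of Theorem \ref{th:shape} applies to any $f$ with these properties, so $f$ and $A_c$ are unique. Write $\langle z\rangle=1+|z|$.

\begin{lemma}\label{lem:f}
The function $v=-f'$ is positive and decreasing. It satisfies $v(z)\sim A_cz^{-2a}e^{-z^2/2}$ as $z\to+\infty$, and it is of order $|z|^{1/c}$ as $z\to-\infty$. Moreover
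$$v\leq C\langle z\rangle f,\qquad |v'|\leq C\langle z\rangle v,\qquad |v''|\leq C\langle z\rangle^2v .$$
\end{lemma}

\begin{proof}
By \eqref{eq:ODE}, every critical point of $f$ is a strict local minimum. Since $f>0$ and $f(+\infty)=0$, such a point would be followed by a local maximum. Hence there is none, and $v>0$. We then have
\begin{equation}\label{eq:v}
v'=-zv-2af-2v^p,\qquad v''=-(z+2pv^c)v'-v/c .
\end{equation}
So every critical point of $v$ is a strict local maximum. Since $v$ is unbounded at $-\infty$, such a point would be preceded by a local minimum. Hence $v'<0$, and $f$ is convex.

By convexity, $f(z)-f(z+h)\leq hv(z)\leq f(z-h)-f(z)$ for $h>0$. Taking $h=|z|$ gives the order of $v$ at $-\infty$. Taking $h=h_0/z$, and letting $z\to+\infty$ and then $h_0\to0$, gives $v\sim zf$. It follows that $v\leq C\langle z\rangle f$, $f\leq C\langle z\rangle v$ and $v^c\leq C\langle z\rangle$. The remaining bounds now follow from \eqref{eq:v}.
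\end{proof}

\section{Cluster exclusion process}\label{sec:process}

\subsection{Definition and coupling}\label{sec:coupling}
Put $y_n=x_n+n$, so that $y_1\geq y_2\geq\cdots$. Two particles lie in the same block exactly when they have the same value of $y_n$. Hence $\eta(x)=\#\{n:y_n=x\}$ is a zero-range process, in which a particle moves from $x$ to $x+1$ at rate $g(\eta(x))$. From now on, \emph{particle} refers to this process. Its height function is
$$H_s(x)=\#\{n:y_n(s)\geq x\}.$$
Step initial data is an infinite pile at $0$, which injects particles at site $1$ at rate $g(\infty)$. We write $w(k)=k-g(k)$. This function vanishes for $k\leq c$ and is at least a positive constant times $k$ for $k\geq p$.

We use two standard constructions. In the \emph{basic coupling}, site $x$ carries a Poisson clock of rate $g(\infty)$ with uniform marks in $[0,g(\infty)]$, and it emits a particle when the mark is less than $g(\eta(x))$. This coupling preserves the sitewise order $\eta\leq\eta'$. It also preserves the order $H\leq H'$, because $H\leq H'$ and $H(x)=H'(x)<\infty$ force $\eta(x-1)\leq\eta'(x-1)$.

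The \emph{labelled construction} is the usual hierarchy of classes. Particle $i$ has position $X_i$ and a Poisson clock $N_i$ of rate $1$. When the clock rings and $k$ particles of smaller label share its site, it jumps with probability $g(k+1)-g(k)$. Injected particles receive the next unused label. The total rate at a site is $g(\eta(x))$, as required, and the first $n$ labels evolve as a zero-range process on their own.

We call $X_i(0)+N_i(s)$ the \emph{free walk} of particle $i$, and
$$D_i(s)=X_i(0)+N_i(s)-X_i(s)$$
its \emph{delay}. A particle is \emph{crowded} if its site holds at least $p$ particles. The delay is nondecreasing, and it increases only while the particle is crowded.

\begin{lemma}\label{lem:coupling}
Let $\eta,\eta'$ be finite configurations with heights $H,H'$. Let $\chi$ be the finite configuration with height $H^\chi(x)=\sup_{y\geq x}(H(y)-H'(y))^+$, and let $H^\chi_s$ be the height of independent free walks started from $\chi$. There is a coupling in which $H_s\leq H'_s+H^\chi_s$ for all $s\geq0$.
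\end{lemma}

\begin{proof}
We have $H\leq H'+H^\chi$. So the basic coupling bounds $H_s$ by the height of the process started from $\eta'+\chi$. Realize the latter by the labelled construction, giving the smallest labels to $\eta'$.
\end{proof}

The product measures with marginals proportional to $\varphi^k/(g(1)\cdots g(k))$ are stationary \cite{Andjel}. Let $\nu_u$ be the marginal of mean $u$. It is stochastically increasing in $u$. The flux $\Phi(u)=\EE g(\eta)=\varphi$ is analytic at $0$, and the drift of a tagged particle is $\Phi(u)/u$. For $\eta\sim\nu_u$ and small $u$,
\begin{equation}\label{eq:nu}
u-\Phi(u)=\EE w(\eta)=\kappa u^p+O(u^{p+1}),\qquad \PP(\eta\geq k)\leq C_ku^k,\qquad \EE\,\eta(\eta-1)\leq Cu^2 .
\end{equation}

Consider the stationary process of density $u$ and an integer time $\tau$. Let $J$ be the net number of particles crossing the space-time segment from $(\frac12,0)$ to $(\tau+\frac12,\tau)$ from left to right. Corollaries 2.4 and 2.5 of \cite{BS} state that
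$$\Var(J)=\Var(\eta)\,\EE|Q_\tau-\tau|,\qquad \EE Q_\tau=\tau\Phi'(u),$$
where $Q$ is a second class particle started at $0$, the initial law at site $0$ being suitably modified. By \eqref{eq:g}, $Q$ is bounded by a Poisson process $N$ of rate $1$. Thus $\EE|Q_\tau-\tau|\leq\EE|N_\tau-\tau|+\EE(N_\tau-Q_\tau)$, and we obtain
\begin{equation}\label{eq:stat}
\EE J=-\tau\kappa u^p\big(1+O(u)\big),\qquad \Var(J)\leq Cu\big(\sqrt\tau+\tau u^c\big).
\end{equation}

\subsection{Three estimates}
Throughout, $t$ is a large parameter. We fix $\delta=1/(50c)$, and then $\eps>0$ small enough in terms of $c$ and $q$. The notation $O(\eps)$ stands for a quantity bounded by $\eps$ times a constant depending only on $c$ and $q$. We say \emph{negligible} for smaller than every power of $t$. Set
$$r=\lceil t^{1-\eps}\rceil,\qquad W=t^{1/2+\eps},\qquad \eps_0=\frac{\eps}{10c}.$$

The first estimate says that in a dilute system no particle is delayed much more than a typical one.

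\begin{proposition}\label{prop:delay}
Fix $b\in(0,1/2]$. Start from independent occupation numbers with laws $\nu_{u(x)}$, where $u(x)\leq t^{-b}$ and $u$ vanishes outside an interval of length $t^3$. Label the particles in any way. For large $t$ and any $\tau\leq t$,
$$\PP\Big(\max_iD_i(\tau)>t^{\eps}\big(1+\tau t^{-bc}\big)\Big)\leq t^{-3}.$$
\end{proposition}

The second says that the tip of the fan becomes dilute.

\begin{proposition}\label{prop:apriori}
There is an integer $s_0\sim t^{1-\eps_0}$ such that, for step initial data,
$$\PP\big(H_{s_0}(s_0-t^{1/2+\eps_0})\geq t^{a+4\eps_0}\big)\xrightarrow[t\to\infty]{}0 .$$
\end{proposition}

To state the third, let $U_s(x)=V(x-s,s)$ and $u_s(x)=U_s(x)-U_s(x+1)$. Let $\pi_s$ be the product measure with marginals $\nu_{u_s(x)}$ for $|x-s|\leq W$ and no particles elsewhere. Let $(\widehat H_s)_{s\geq r}$ be the height of the process started at time $r$ from $\pi_r$.

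For $\theta\in[t^{-1/2},1/\sigma_t]$ and $F:\Z\to\R$, define
$$\omega_s(x)=e^{\theta x-s(e^\theta-1)},\qquad \|F\|_s=\theta\sum_{x\in\Z}\omega_s(x)\sup_{y\geq x}F(y)^+,\qquad [F]_s=\EE\min\big(1,t^{-a}\|F\|_s\big).$$
Both functionals are subadditive, and they see only the positive part of $F$. We have $F(x)\leq\|F\|_s/\omega_s(x)$. For the height of a finite configuration,
\begin{equation}\label{eq:mart}
\|H\|_s=\frac{\theta}{1-e^{-\theta}}\sum_i\omega_s(X_i),
\end{equation}
which is a martingale in $s$ if the particles follow free walks.

\begin{proposition}\label{prop:hydro}
For large $t$, all $\theta$ as above and all integers $s\in[r,t/4]$, we have $[\pm(\widehat H_s-U_s)]_s\leq t^{-\delta/8}$.
\end{proposition}

We record some deterministic bounds. Let $r\leq s\leq t/4$ and $\xi=x-s$. Then $\omega_s(x)=(1+o(1))e^{\theta\xi-\theta^2s/2}$, and Lemma \ref{lem:f} gives
\begin{equation}\label{eq:Ubound}
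U_s(x)+\sqrt t\,u_s(x)\leq t^{a+O(\eps)}\big(1+\xi^-/\sqrt t\big)^2e^{-(\xi^+)^2/2s}.
\end{equation}
Completing the square, and using $\theta^2s/2\leq\frac a4\log t$, we get
\begin{equation}\label{eq:sums}
\theta\sum_x\omega_s(x)U_s(x)\leq t^{a+O(\eps)},\qquad \theta\sum_x\omega_s(x)\sqrt{U_s(x)}\leq t^{3a/4+O(\eps)}.
\end{equation}

\subsection{Proofs of limit theorems}
Let $H$ be the height for an admissible initial condition. After a translation we may assume $y_1(0)=0$. We first compare $H$ with $\widehat H$. Let $\Delta=\lceil t^{1/2-\eps_0/4}\rceil$, and note that $\Delta=o(\sigma_t)$.

\begin{lemma}\label{lem:sandwich}
Let $s\in[t/8,t]$, $s^-=s+r$ and $s^+=s+r-s_0$. For each of the inequalities
$$\widehat H_{s^-}(s^-+\xi+2\Delta)\leq H_s(s+\xi),\qquad H_s(s+\xi)\leq\widehat H_{s^+}(s^++\xi-2\Delta),$$
there is a coupling under which it holds for all $\xi\geq-\frac12t^{1/2+\eps_0}$, with probability tending to $1$.
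\end{lemma}

\begin{proof}
All statements in this proof hold with probability tending to $1$. By \eqref{eq:Ubound}, a sample of $\pi_r$ has at most $t^{a+O(\eps)}$ particles, none of them beyond $r+\Delta$. Translate it by $-r-2\Delta$. Since $qa<1/2$, admissibility gives $y_n(0)\geq-\Delta$ for $n\leq t^{a+O(\eps)}$. So the translated sample has height at most $H_0$, and the basic coupling yields the first inequality.

For the second we may assume step initial data, whose height dominates $H_0$. At time $s_0$, give the smallest labels to the particles in $[s_0-t^{1/2+\eps_0},\infty)$. All other particles, including those injected later, are bounded by their free walks. So they are to the left of $s-\frac12t^{1/2+\eps_0}$ at time $s$, and may be ignored.

By Proposition \ref{prop:apriori}, fewer than $t^{a+4\eps_0}$ particles remain. Comparison with free walks shows that they lie to the left of $s_0+\Delta$ at time $s_0$. On the other hand, $\widehat H_r(r-\Delta)$ has mean of order $\Delta^{p/c}r^{-1/c}\geq t^{a+9\eps_0}$, and its variance is at most a constant times its mean. So a sample of $\pi_r$ translated by $s_0-r+2\Delta$ dominates the remaining particles in height. Apply the basic coupling from time $s_0$.
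\end{proof}

\subsubsection{Proof of Theorem \ref{th:shape}}
Take $\theta=t^{-1/2}$. Then $\omega_s(x)$ is bounded below when $x-s=O(\sqrt t)$. For such $x$, Proposition \ref{prop:hydro} gives $t^{-a}(\widehat H_s(x)-U_s(x))\to0$ in probability. This extends to non-integer times, because heights are nondecreasing in time. Lemma \ref{lem:sandwich} with $s=t/8$ now shows that, for every $z\in\R$,
$$s^{-a}H_s(s+z\sqrt s)\xrightarrow[s\to\infty]{}\kappa^{-1/c}f(z)\quad\text{in probability}.$$
The theorem follows, because $f$ is a decreasing bijection from $\R$ to $(0,\infty)$, and $y_n-x_n=n=o(\sqrt s)$ when $n=O(s^a)$. \qed

\subsubsection{Proof of Theorem \ref{th:main}}
Fix $z_1,\dots,z_n$. Let $t'=t(1+O(t^{-\eps_0}))$ and $\xi_j=m_t-t+\sigma_t(z_j+o(1))$. By Lemma \ref{lem:sandwich} with $s=t$, it suffices to prove that
\begin{equation}\label{eq:goal}
\PP\big(\widehat H_{t'}(t'+\xi_j)\geq j\text{ for }j\leq n\big)\longrightarrow\PP\big(\G_j\geq z_j\text{ for }j\leq n\big).
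\end{equation}
Take $\theta=1/\sigma_t$ and $s=\lfloor t/4\rfloor$. Let $I_*=\{x:|x-s-\theta s|\leq\theta s/2\}$. Let $H^*$ be the height of the process started at time $s$ from the product of the $\nu_{u_s(x)}$ over $x\in I_*$.

\emph{Replacing $\widehat H$ by $H^*$.} By \eqref{eq:Ubound}, and the summation by parts that gives \eqref{eq:mart},
$$\|U_s-\EE H^*_s\|_s\leq2\sum_{x\notin I_*}\omega_s(x)u_s(x)\leq t^{a+O(\eps)}e^{-\theta^2s/8}=t^{15a/16+O(\eps)}.$$
Also $\EE H_s^*\leq U_s$, and Doob's inequality gives $\EE\sup_{y\geq x}|H^*_s(y)-\EE H^*_s(y)|\leq C\sqrt{U_s(x)}$. Together with \eqref{eq:sums} and Proposition \ref{prop:hydro}, this shows that $\|\pm(\widehat H_s-H^*_s)\|_s\leq t^{a-\delta/10}$ with probability tending to $1$.

Apply Lemma \ref{lem:coupling} at time $s$, in either direction. We have $\omega_{t'}(t'+\xi_j)=t^{a+o(1)}$. So on the event above, by \eqref{eq:mart}, the conditional probability that a free walk from $\chi$ reaches $t'+\xi_j$ by time $t'$ is at most $t^{-\delta/10+o(1)}$. It is therefore enough to prove \eqref{eq:goal} for $H^*$.

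\emph{Replacing $H^*$ by free walks.} By \eqref{eq:Ubound}, the densities on $I_*$ are at most $t^{-b}$ with $b=\frac1{2c}+\frac a{17}$. By Proposition \ref{prop:delay}, with probability tending to $1$ all delays up to time $t'$ are at most $t^\eps(1+t^{1/2-ca/17})=o(\sigma_t)$. So we may let all particles follow their free walks.

\emph{The Poisson limit.} Let $\xi=m_t-t+\sigma_t(z+o(1))$, so that $\xi\sim\theta t$. Let $\tau=t'-s$. For $x=s+\zeta\in I_*$, let $P_x$ be the probability that a free walk from $x$ ends in $[t'+\xi,\infty)$. Lemma \ref{lem:f} and Cram\'er's moderate deviation theorem give, uniformly on $I_*$,
$$u_s(x)\sim A_c\kappa^{-1/c}\Big(\frac\zeta s\Big)^{-2a}\frac{e^{-\zeta^2/2s}}{\sqrt s},\qquad
P_x\sim\frac{\tau}{\xi-\zeta}\,\frac{e^{-(\xi-\zeta)^2/2\tau}}{\sqrt{2\pi\tau}}.$$
The product of the two Gaussian factors equals $e^{-\xi^2/2t'}/\sqrt{t'}$ times the normal density in $\zeta$ with mean $\xi s/t'$ and variance $s\tau/t'$. This density concentrates where $\zeta/s\sim\theta$ and $(\xi-\zeta)/\tau\sim\theta$, and both ratios are of order $\theta$ throughout $I_*$. Hence
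$$\sum_{x\in I_*}u_s(x)P_x\sim A_c\kappa^{-1/c}\,\theta^{-2a-1}\,t^{-1/2}e^{-\xi^2/2t}\longrightarrow e^{-z},$$
where the limit follows from \eqref{eq:centering}.

The contributions of different starting sites are independent. That of $x$ is nonempty with probability at most $u_s(x)=o(1)$. By \eqref{eq:nu}, the expected number of pairs that start at a common site and both end in $[t'+\xi,\infty)$ is at most $C\sum_x(u_s(x)P_x)^2=o(1)$. The Poisson limit theorem for sums of independent rare events, applied to the counts in disjoint intervals, gives \eqref{eq:goal}. \qed

\subsubsection{Proofs of Theorem \ref{th:coop} and Corollary \ref{cor:queues}}
For Theorem \ref{th:coop}, take $g(k)=\min(k,2)$, so that $a=\kappa=1/4$. Then $\sigma_{t/2}\sim\sqrt{t/\log t}$ and
$$m_{t/2}=\tfrac t2+\tfrac12\sqrt{t\log t}+\sqrt{t/\log t}\,\Big(-\tfrac34\log\log t+\log(2^{3/2}A_2)+o(1)\Big).$$
For Corollary \ref{cor:queues}, the queue lengths form the zero-range process with $g(k)=\min(k,c)$, and $\{T_k(n)\leq t\}=\{y_k(t)\geq n\}$. For $t=2n-m_n-z\sigma_n$ we have $n=m_t+\sigma_t(z+o(1))$. Both results thus follow from Theorem \ref{th:main}. \qed

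\begin{remark}
The exponent $c/(c-1)$ in the admissibility condition cannot be increased. Suppose $x_n(0)\leq-n^q$ with $q>c/(c-1)$. A first moment bound on the free walks gives $x_1(t)\leq t+(1+o(1))\sqrt{q^{-1}t\log t}$ with probability tending to $1$, and $1/q<2a$.
\end{remark}

\section{Collision estimates}\label{sec:collisions}

\subsection{A bounded number of particles}

\begin{lemma}\label{lem:few}
For each $K$ there is $C$ such that the following holds for every labelled configuration of at most $K$ particles, all $s\geq2$ and all integers $n\geq1$:
$$\PP(\text{some particle is crowded at time }s)\leq Cs^{-c/2}(\log s)^K,$$
$$\PP\Big(\sum_iD_i(s)\geq Cn(\log s)^{K+1}\Big)\leq2^{-n}.$$
\end{lemma}

\begin{proof}
Let $k\leq K$ be the number of particles, and let $D=\sum_iD_i$. This process has unit jumps, at rate $\sum_xw(\eta(x))$. We use Khas'minskii's argument twice: if $\EE D(s)\leq B$ for every initial configuration, then Markov's inequality and the strong Markov property give
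\begin{equation}\label{eq:khas}
\PP\big(D(s)\geq n\lceil2B\rceil\big)\leq2^{-n}.
\end{equation}

We first confine the particles. Let $y_1\geq\dots\geq y_k$ be the ordered positions, and let $I_m$ be the expected time in $[0,s]$ during which $y_m=y_{m+1}$. When $y_1>\dots>y_m$, the sum $y_1+\dots+y_m$ increases at rate $m-1+g(\eta(y_m))\geq m+\one_{y_m=y_{m+1}}$. In all cases its rate is therefore at least
$$m+\one_{y_m=y_{m+1}}-(m+1)\sum_{i<m}\one_{y_i=y_{i+1}}.$$
The increase of this sum is at most $m\max_iN_i(s)$, whose mean is at most $ms+C\sqrt s$. Hence $I_m\leq C\sqrt s+(m+1)\sum_{i<m}I_i$. By induction $I_m\leq C\sqrt s$, and so $\EE D(s)\leq C\sqrt s$. By \eqref{eq:khas} and Poisson tail bounds, outside an event of probability $Cs^{-c}$,
\begin{equation}\label{eq:box}
|y_m(s)-y_m(0)-s|\leq C\sqrt s\log s\qquad\text{for all }m .
\end{equation}

Next we bound the transition probabilities. The same occupation process is obtained by letting each particle jump at rate $g(\eta(X_i))/\eta(X_i)\in[1/K,1]$. This chain on $\Z^k$ has the invariant measure
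$$\mu(X)=\prod_x\frac{\eta(x)!}{g(1)\cdots g(\eta(x))}\in[1,K!].$$
Indeed, the flow into $X$ from $X-e_i$ and the flow from $X$ to $X+e_i$ both equal $\mu(X)g(\eta(X_i))/\eta(X_i)$. The Dirichlet form of the chain is thus comparable to that of simple random walk, and it satisfies the Nash inequality of $\Z^k$. The semigroup and its adjoint have the same Dirichlet form, and both contract $L^1(\mu)$. Nash's argument \cite{Nash,CKS} bounds the $L^1\to L^2$ norm of each by $Cs^{-k/4}$. So all transition probabilities at time $s$ are at most $Cs^{-k/2}$.

At most $C(\sqrt s\log s)^{k-c}$ vectors satisfying \eqref{eq:box} have $p$ equal coordinates. This proves the first bound. Integrating it in time and using $c\geq2$ gives $\EE D(s)\leq C(\log s)^{K+1}$. The second bound follows from \eqref{eq:khas}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:delay}}
Let $\eps_1=\min(\eps/(3c),b/4)$ and $K=\lceil9/\eps_1\rceil$. Set
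$$R=t^{b-\eps_1},\qquad T=t^{2b-4\eps_1},\qquad M=(\log t)^{K+4}.$$
At any fixed time, the configuration is dominated by the stationary one of density $t^{-b}$. By \eqref{eq:nu}, a given interval of length $KR$ holds more than $K$ particles with probability at most $C(Rt^{-b})^{K+1}\leq Ct^{-9}$. Outside a negligible event, all particles stay in a fixed interval of length $t^4$ up to time $t$. So with probability $1-O(t^{-4})$, at each time $jT\leq\tau$ the particles split into groups of at most $K$, with distinct groups more than $R$ apart. In particular there are at most $Ct^3$ particles.

Given such a splitting at time $jT$, run each group in isolation during $[jT,(j+2)T]$, with the same labels and clocks. By Lemma \ref{lem:few}, outside a negligible event, every particle is delayed by at most $M$ in this evolution. Outside a negligible event, its free walk also stays within $\sqrt T\log t$ of a line of speed $1$. Since $M+\sqrt T\log t<R/2$, distinct groups never meet, and the isolated evolutions coincide with the true one.

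Fix a particle. Let $d_j$ be the minimum of $M$ and of the delay it accumulates during $[(j+1)T,(j+2)T]$ in the isolated evolution started at $jT$. Set $d_j=0$ if there is no splitting at time $jT$. Let $\mathcal F_s$ be the history up to time $s$. Then $d_j$ is $\mathcal F_{(j+2)T}$-measurable, and the first bound of Lemma \ref{lem:few} gives $\EE(d_j\mid\mathcal F_{jT})\leq MT^{1-c/2}$. Since $e^x\leq1+2x$ on $[0,1]$,
$$\EE\big(e^{d_j/M}\mid\mathcal F_{jT}\big)\leq\exp\big(2T^{1-c/2}\big).$$

There are at most $\tau/T$ indices with $(j+1)T<\tau$. Treating even and odd indices separately, we find that the sum of the $d_j$ exceeds $2M(2\tau T^{-c/2}+\log^2t)$ with probability at most $2e^{-\log^2t}$. We add the delay during $[0,T]$, which is at most $M$, and take a union bound over the particles. The result follows because $T^{-c/2}\leq t^{-bc+2\eps/3}$. \qed

\subsection{Proof of Proposition \ref{prop:apriori}}
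The idea is that, in any configuration, all but a sparse set of particles can be grouped into $p$-tuples that have a definite chance to collide. Let
$$L=\big\lfloor t^{(1/2-3\eps_0)/c}\big\rfloor,\qquad B=2L^2,\qquad \gamma=\frac{\beta L^{-c}}{\log L},\qquad s_0=B\big\lceil t^{1-\eps_0}/B\big\rceil .$$
The constant $\beta\in(0,1]$ is chosen below. All other constants in this proof are positive and independent of $\beta$. Note that $\gamma B\leq1$.

Let $\psi(y)=1/(1+e^{-\gamma y})$, so that $|\psi''|\leq\gamma\psi'$ and $\psi(y),\psi'(y)\leq e^{\gamma y}$. Summing over the particles injected so far, define
$$S(s)=\sum_i\psi(Y_i(s)),\qquad Y_i(s)=X_i(s)-(1-\gamma)s-\gamma^{-1}\log^2t .$$
A site that holds $k$ particles, with $Y_i=y$, contributes to the drift of $S$ the amount
$$g(k)\big(\psi(y+1)-\psi(y)\big)-k(1-\gamma)\psi'(y)\leq\big(3\gamma k-\tfrac12w(k)\big)\psi'(y).$$
Injections contribute at most $Ce^{-\log^2t}$. So, up to a negligible term, the drift of $S$ is at most
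\begin{equation}\label{eq:drift}
\sum_i\big(3\gamma-\beta_1\one_{i\text{ crowded}}\big)\psi'(Y_i).
\end{equation}

Consider a time block $[jB,(j+1)B]$, and condition on the state at its start. Particles injected during the block contribute a negligible amount to the expectation of \eqref{eq:drift}, since $\gamma B\leq1$. For the other particles, write $\psi'_i=\psi'(Y_i(jB))$. During the block, $Y_i$ changes by at most $B$ plus a Poisson variable of mean $B$. So the positive term of particle $i$ in \eqref{eq:drift} has expected time integral at most $C\gamma B\psi'_i$.

Cut $\Z$ into intervals of length $L$. In each interval, group the particles into disjoint $p$-tuples, leaving at most $c$ over. Consider the free walks of one tuple. By the local limit theorem, the expected time they spend all together during the first half of the block is at least $\beta_2L^{2-c}$. If they started together, this expected time would be at most
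$$C\int_0^{L^2}(1+s)^{-c/2}ds\leq C\log L .$$
By the strong Markov property, they meet with probability at least $\beta_3L^{2-c}/\log L$. With a smaller $\beta_3$, this remains true if we also require each walk to make at most $B$ jumps in that half block.

A particle follows its free walk until it is first crowded. So on the event just described, some member of the tuple becomes crowded during the first half of the block, after at most $B$ jumps. From the first such time, with conditional probability at least $e^{-g(\infty)}$, no particle leaves its site for one unit of time. During that unit of time, its value of $\psi'$ is comparable to each $\psi'_i$ of the tuple. Hence the negative terms of the tuple in \eqref{eq:drift} have expected integral at most
$$-\beta_4\frac{L^{2-c}}{\log L}\sum_{i\in\text{tuple}}\psi'_i .$$

Since $\gamma B=2\beta L^{2-c}/\log L$, we can fix $\beta$ so small that the total contribution of each tuple is nonpositive. The leftover particles contribute at most $C\gamma B/L$, because there are at most $c$ of them in each interval and $\int\psi'=1$. Summing over the blocks,
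$$\EE S(s_0)\leq C\gamma s_0/L+o(1)\leq t^{a+7\eps_0/2+o(1)}.$$
Finally, $\gamma s_0=t^{1/2+2\eps_0+o(1)}$ and $\gamma^{-1}\log^2t\leq\sqrt t$. So every particle in $[s_0-t^{1/2+\eps_0},\infty)$ at time $s_0$ contributes at least $1/2$ to $S(s_0)$. Markov's inequality concludes the proof. \qed

\section{Asymptotic analysis in the diffusive layer}\label{sec:layer}

It remains to prove Proposition \ref{prop:hydro}. For $r\leq s\leq t$ and $|\xi|\leq2W$ we have $|\xi|/\sqrt s\leq t^{O(\eps)}$. Lemma \ref{lem:f} then gives, for $k\leq3$ and $j\leq2$,
\begin{equation}\label{eq:reg}
|\partial_\xi^kV|\leq t^{-k/2+O(\eps)}V,\qquad |\partial_s^jV|\leq t^{-j+O(\eps)}V,\qquad |\partial_\xi^2V|\leq t^{-1/2+O(\eps)}|\partial_\xi V|,
\end{equation}
as well as
\begin{equation}\label{eq:dilute}
|\partial_\xi V|\leq C(W/r)^{1/c}\leq t^{-b},\qquad\text{where }b=\frac1{2c}-2\eps .
\end{equation}

\subsection{One time step}
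Fix integers $s\geq r$ and $0\leq\tau\leq t^{1-\delta}$ with $s+\tau\leq t/4$. Let $H'$ be the height of the process started at time $s$ from $\pi_s$.

For a random variable $Y$, write $Y\prec m$ if $\EE\min(1,\alpha|Y|)\leq\alpha m+Ct^{-3}$ for all $\alpha>0$. This relation follows from $\EE|Y|\leq m$. It is stable under adding a bounded number of terms, and under changing the law of $Y$ by $O(t^{-3})$ in total variation.

\begin{lemma}\label{lem:point}
For integers $x$ with $|x-s-\tau|\leq2W/3$,
$$Y_x:=\Big(|H'_{s+\tau}(x)-U_{s+\tau}(x)|-t^{-5\delta/4+O(\eps)}U_{s+\tau}(x)\Big)^+\prec t^{O(\eps)}\sqrt{U_{s+\tau}(x)}.$$
\end{lemma}

\begin{proof}
Let $x_0=x-\tau$. In this proof, $V$ and its derivatives are evaluated at $(x_0-s,s)$, so that $V=U_s(x_0)$. By \eqref{eq:PDE} and \eqref{eq:reg}, $U_{s+\tau}(x)\sim V$ and
\begin{equation}\label{eq:taylor}
U_{s+\tau}(x)-V=\tfrac\tau2\partial_\xi^2V-\tau\kappa|\partial_\xi V|^p+O\big(t^{-2\delta+O(\eps)}V\big).
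\end{equation}
The variable $H'_s(x_0)$ has mean $V$, up to a negligible relative error, and variance at most $CV$. It remains to compare the current $J=H'_{s+\tau}(x)-H'_s(x_0)$ with the right side of \eqref{eq:taylor}.

\emph{Localization.} Let $\ell=\lceil t^{1/2-\delta/4}\rceil$ and $I=[x_0-\ell,x_0+\ell]$. Give the smallest labels to the particles that start in $I$. By \eqref{eq:dilute} and Proposition \ref{prop:delay}, all delays are at most $t^{1/2-\delta+O(\eps)}\leq\ell/2$, except with probability $t^{-3}$. Outside a negligible event, all clocks satisfy $|N_i(\tau)-\tau|\leq\ell/2$.

On these events, a particle starting to the left of $I$ ends to the left of $x$, and a particle starting to the right of $I$ ends to the right of $x$. Neither contributes to $J$. So deleting the particles outside $I$ changes the law of $J$ by $O(t^{-3})$ in total variation.

The same holds for a stationary process of density at most $t^{-b}$. Indeed, in the basic coupling, discrepancies travel only to the right and at a bounded rate. Restricting the initial configuration to $[x-t^2,x+t^2]$ therefore changes the current only with negligible probability, and the argument above then applies.

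\emph{Comparison with equilibrium.} Let $u^\pm=u_s(x_0\mp\ell)$, so that $u^-\leq u_s\leq u^+$ on $I$. By \eqref{eq:reg},
$$u^\pm=|\partial_\xi V|\big(1+O(t^{-\delta/4+O(\eps)})\big).$$
Let $\eta^-\leq\eta\leq\eta^+$ be configurations on $I$, coupled independently at each site $y$, with marginals $\nu_{u^-}$, $\nu_{u_s(y)}$ and $\nu_{u^+}$. Label $\eta^-$ first, then $\eta-\eta^-$, then $\eta^+-\eta$. Let $F^-$ and $F^+$ be the currents of the free walks started from $\eta-\eta^-$ and from $\eta^+-\eta$. Delays only decrease the current, so
\begin{equation}\label{eq:squeeze}
J(\eta^+)-F^+\leq J(\eta)\leq J(\eta^-)+F^- .
\end{equation}

By the localization step, $J(\eta^\pm)$ has the law of the stationary current of density $u^\pm$, up to $O(t^{-3})$ in total variation. By \eqref{eq:reg} and \eqref{eq:dilute}, we have $\tau|\partial_\xi V|^p\leq t^{-\delta+O(\eps)}V$ and $u^\pm\leq t^{-\delta/4}$. So by \eqref{eq:stat}, the stationary current has variance at most $t^{O(\eps)}V$ and mean
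$$-\tau\kappa|\partial_\xi V|^p+O\big(t^{-5\delta/4+O(\eps)}V\big).$$

The variable $F^-$ is a sum of independent contributions of the sites of $I$. Its variance is thus at most $C\ell u^+\leq t^{O(\eps)}V$. Let $Z$ be a centered Poisson variable of parameter $\tau$. Then
$$\EE F^-=\EE\sum_{y\in I}\big(u_s(y)-u^-\big)\big(\one_{y\geq x_0-Z}-\one_{y\geq x_0}\big).$$
When $|Z|\leq\ell$, the sum equals $U_s(x_0-Z)-U_s(x_0)-u^-Z$. The event $|Z|>\ell$ contributes a negligible multiple of $V$. We have $\EE Z=0$, $\EE Z^2=\tau$ and $\EE|Z|^3\leq C\tau^{3/2}$. Taylor's formula and \eqref{eq:reg} therefore give
$$\EE F^-=\tfrac\tau2\partial_\xi^2V+O\big(t^{-3\delta/2+O(\eps)}V\big).$$
The same mean and variance estimates hold for $-F^+$. Inserting these estimates into \eqref{eq:squeeze} and comparing with \eqref{eq:taylor} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:step}
We have $[\pm(H'_{s+\tau}-U_{s+\tau})]_{s+\tau}\leq t^{-5\delta/4+O(\eps)}$.
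\end{lemma}

\begin{proof}
We drop the index $s+\tau$. Except with probability $O(t^{-1/2})$, there are at most $t$ particles, and none of them ends beyond $s+\tau+W/2$. On this event, by \eqref{eq:Ubound} and $\theta W\geq t^\eps$, the restriction of $|H'-U|$ to $|x-s-\tau|>W/2$ has negligible norm.

Cover the remaining range by a grid $(x_k)$ of mesh $h=\lfloor t^{1/2-2\delta}\rfloor$. By \eqref{eq:reg}, $U$ varies by a factor $1+O(t^{-2\delta+O(\eps)})$ across a cell. Since $H'$ is monotone, for $x_k\leq y<x_{k+1}$ we have
$$|H'(y)-U(y)|\leq t^{-5\delta/4+O(\eps)}U(y)+Y_{x_k}+Y_{x_{k+1}}.$$
By \eqref{eq:sums} and $\theta h\leq1$, the norm of the right side is at most
$$t^{a-5\delta/4+O(\eps)}+C\sum_k\omega(x_k)Y_{x_k}.$$

We apply Lemma \ref{lem:point} to each of the at most $t$ grid points. By \eqref{eq:sums}, the last sum contributes to $[\,\cdot\,]$ at most
$$Ct^{-2}+t^{-a+O(\eps)}\sum_k\omega(x_k)\sqrt{U(x_k)}\leq Ct^{-2}+\frac{t^{-a/4+O(\eps)}}{\theta h}\leq t^{-a/4+2\delta+O(\eps)}.$$
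This suffices, because $a\geq1/4$ and $\delta\leq1/100$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hydro}}
Let $s$, $\tau$ and $H'$ be as above, with $H'_s$ independent of $\widehat H_s$. Apply Lemma \ref{lem:coupling} to these two configurations at time $s$. It gives
$$\widehat H_{s+\tau}-U_{s+\tau}\leq\big(H'_{s+\tau}-U_{s+\tau}\big)+H^\chi_\tau .$$
By \eqref{eq:mart}, the conditional mean of $\|H^\chi_\tau\|_{s+\tau}$ given $\chi$ is $\|\widehat H_s-H'_s\|_s$. Jensen's inequality and subadditivity yield
$$[\widehat H_{s+\tau}-U_{s+\tau}]_{s+\tau}\leq[\widehat H_s-U_s]_s+[U_s-H'_s]_s+[H'_{s+\tau}-U_{s+\tau}]_{s+\tau}.$$
Exchanging the two configurations in Lemma \ref{lem:coupling} gives the same inequality with all signs reversed.

Lemma \ref{lem:step}, which allows $\tau=0$, bounds each of the last two terms by $t^{-5\delta/4+O(\eps)}$. It gives the same bound for $[\pm(\widehat H_r-U_r)]_r$. Any integer time in $[r,t/4]$ is reached from $r$ in at most $t^\delta$ steps. The total error is therefore at most $t^{-\delta/4+O(\eps)}$, which is less than $t^{-\delta/8}$ when $\eps$ is small. \qed

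\end{document}
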